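\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\wired}{\mathrm{wired}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{The mixing rate exponent of planar FK percolation as a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

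\begin{document}

\maketitle

\begin{abstract}
Liu, Wu and Zhuang (2025) proved that if critical Fortuin-Kasteleyn (FK) percolation with cluster weight $q\in(1,4]$ converges to the conformal loop ensemble $\CLE_\kappa$, then its mixing rate exponent is $\frac{3\kappa}{8}-1$. Their argument rests on Liouville quantum gravity and on exact formulae from Liouville conformal field theory. We give a short proof of the same theorem that uses neither. The exponent appears as the spectral gap of a one-dimensional diffusion, the harmonic measure of the wired arc along the radial exploration of CLE. The conformal distortion created by the exploration is controlled by smoothing an annulus crossing event and by a reflection argument. One argument covers the whole range $q\in(1,4]$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{FK percolation and the mixing rate exponent}

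Critical FK percolation with cluster weight $q\in(1,4]$ on a finite subgraph $G$ of $\mathbb Z^2$ gives a set $\omega$ of open edges a probability proportional to $\sqrt q^{\,|\omega|}q^{k(\omega)}$, where $k(\omega)$ counts clusters. We write $\phi^0_G$ for this measure (free boundary conditions), $\phi^1_G$ for the version in which all boundary vertices are identified (wired boundary conditions), and $\phi$ for their common infinite-volume limit. Let $\Lambda_R=[-R,R]^2\cap\mathbb Z^2$, let $e$ be an edge at the origin, and let $\mathcal C(\Lambda_r)$ be the event that $\Lambda_r$ has a horizontal open crossing. Duminil-Copin and Manolescu~\cite{DCM22} introduced the \emph{mixing rates}
\[
\Delta(R)=\phi^1_{\Lambda_R}[\omega_e]-\phi^0_{\Lambda_R}[\omega_e],\qquad
\Delta(r,R)=\phi^1_{\Lambda_R}[\mathcal C(\Lambda_r)]-\phi^0_{\Lambda_R}[\mathcal C(\Lambda_r)].
\]
The \emph{mixing rate exponent} $\iota(q)$ is defined by $\Delta(R)=R^{-\iota(q)+o(1)}$, if such a number exists. In their scaling relations it plays the part that the four-arm exponent plays for Bernoulli percolation; for instance, the correlation length exponent is $1/(2-\iota)$. Question~3 of~\cite{DCM22} asks for a derivation of $\iota$ from conformal invariance.

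The interfaces between primal and dual clusters form a collection of loops. Let $d$ be the uniform distance between loops modulo reparametrization. For two collections, $\mathsf d(\Gamma,\Gamma')\le\e$ means that every loop of diameter at least $\e$ in either one is within $d$-distance $\e$ of a loop of the other. Put $\kappa=4\pi/\arccos(-\sqrt q/2)\in[4,6)$. Our hypothesis is the same as that of~\cite[Conjecture 3.1]{LWZ25}.

\begin{conjecture}\label{conj}
Let $D$ be a Jordan domain and let $D_n\subset\mathbb Z^2$ be discrete domains with $\frac1nD_n\to D$. The loops of $\phi^0_{D_n}$, scaled by $1/n$, converge in law for $\mathsf d$ to nested $\CLE_\kappa$ in $D$.
\end{conjecture}

We give a new proof of the following result of Liu, Wu and Zhuang~\cite[Theorem 1.1]{LWZ25}.

\begin{theorem}\label{thm:main}
Let $q\in(1,4]$ and assume Conjecture~\ref{conj}. Then $\iota(q)$ exists and equals $\frac{3\kappa}{8}-1$. Moreover, $\Delta(r,R)=(r/R)^{\iota(q)+o(1)}$ as $R/r\to\infty$.
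\end{theorem}

The proof in~\cite{LWZ25} computes the exact Radon-Nikodym derivative between the laws of odd-level and even-level CLE loops. This uses conformal welding of quantum surfaces and the solvability of Liouville theory on the annulus, with separate arguments for $\kappa>4$ and $\kappa<4$ and a limit for $\kappa=4$. A new coupling for a non-monotone event then links the formula to $\Delta$. Pei~\cite{Pei26} has since shown that, for $q<4$, the whole-plane convergence of~\cite{Ope26} can replace Conjecture~\ref{conj}; the CLE estimate of~\cite{LWZ25} remains the main input there. For $q=4$, the exponent was obtained unconditionally in~\cite{CDH+26} from the convergence of the six-vertex height function, and convergence to $\CLE_4$ is proved in~\cite{ADH+26}. We use none of these works. Apart from standard properties of FK percolation, SLE and CLE, we rely only on the estimates of~\cite{DCM22} recalled in Theorem~\ref{thm:DCM}.

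\subsection{A smoothed crossing observable for CLE}\label{subsec:observable}

A \emph{configuration} $\Gamma$ is a family of curves in which the loops surrounding the origin are listed from the outside in as $\eta_1,\eta_2,\ldots$ and are alternately marked \emph{positive} and \emph{negative}. Injective continuous maps act on configurations and carry the list and the marks along. In FK percolation, a loop is positive when the cluster on its outer side is dual. Accordingly, let $\PP^{\free}$ (resp.\ $\PP^{\wired}$) be the law of nested $\CLE_\kappa$ in the unit disk $\D$ in which $\eta_k$ is positive for odd (resp.\ even) $k$.

\begin{definition}\label{def:J}
For sets $K\subset U$, put $J(\Gamma;K,U)=1$ if one of the following holds, and $J(\Gamma;K,U)=0$ otherwise.
\begin{itemize}
\item[(a)] Some curve of $\Gamma$ meets both $K$ and $U^c$.
\item[(b)] Some positive loop $\eta_k$ meets $K$, and either $k=1$ or $\eta_{k-1}$ meets $U^c$.
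\end{itemize}
For $|u|\le\frac14$, let $K_u=[-1-u,1+u]^2$, $U_u=(-2+u,2-u)^2$ and $J_u(\Gamma)=J(\Gamma;K_u,U_u)$.
\end{definition}

On the lattice, $J$ is the indicator of a dual crossing from $K$ to $U^c$ (Lemma~\ref{lem:crossing}). It is clear from the definition that $J$ can only increase when $K$ grows or $U$ shrinks. Let $\BB=\{|z|\le4\}$, and let $F_1,F_2$ be injective continuous maps, each within $\frac12$ of a rotation on $\BB$. Then $F_i^{-1}(U_u)\subset\BB$, and comparing the preimages of $K_u$ and $U_u$ gives
\begin{equation}\label{eq:sandwich}
J_u(F_1\Gamma)\le J_{u+\e}(F_2\Gamma)\qquad\text{if }|F_1-F_2|\le\e\text{ on }\BB .
\end{equation}

We smooth $J$ using the M\"obius maps $\mu_b(z)=z/(1-bz)$, which satisfy $\mu_b\circ\mu_w=\mu_{b+w}$. Fix $\delta\in(0,\frac1{20})$ and a smooth radial probability density $\chi$ supported in $\{|b|\le\delta/100\}$. Define
\begin{equation}\label{eq:M}
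\mathcal J(\Gamma)=\frac1\delta\int_0^\delta\!\int_{\mathbb C}J_u(\mu_b\Gamma)\,\chi(b)\dd^2b\dd u,
\qquad
\mathsf M(t)=\E^{\free}[\mathcal J(e^t\Gamma)]-\E^{\wired}[\mathcal J(e^t\Gamma)].
\end{equation}
Thus $\mathsf M(t)$ measures the effect of the boundary conditions on a crossing at scale $e^{-t}$.

\begin{theorem}\label{thm:cle}
Fix $\kappa\in[4,8)$ and let $\lambda=\frac{3\kappa}8-1$. There is $c_*\in\mathbb R$ such that, for every $\beta\in(0,1)$,
\[
\mathsf M(n)=c_*e^{-\lambda n}+O\big(e^{-(1+\beta)n}\big)\qquad\text{as the integer }n\to\infty .
\]
\end{theorem}

The theorem does not assert that $c_*\neq0$. For $\kappa\in[4,6)$, this will follow from a lattice estimate.

\subsection{From CLE to FK percolation}

\begin{proposition}\label{prop:compare}
Let $q\in(1,4]$ and assume Conjecture~\ref{conj}. If $\delta$ is small enough, there is $C<\infty$ such that, for every large $t$ and all $R\ge R_0(t)$,
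\[
C^{-1}\Delta(e^{-t}R,R)\le\mathsf M(t)\le C\Delta(e^{-t}R,R).
\]
\end{proposition}

To conclude we need two facts from~\cite{DCM22}. There is $c_0>0$ such that, for $1\le r\le R$,
\begin{equation}\label{eq:qm}
\Delta(r,R)\asymp\Delta(R)/\Delta(r)\qquad\text{and}\qquad\Delta(r,R)\ge c_0(r/R)^{2-c_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:cle} and Proposition~\ref{prop:compare}]
By Proposition~\ref{prop:compare} and~\eqref{eq:qm}, we have $\mathsf M(n)\ge ce^{-(2-c_0)n}$ for large $n$. Take $\beta>1-c_0$ in Theorem~\ref{thm:cle}. The error term is then $o(\mathsf M(n))$, so $c_*>0$ and $\mathsf M(n)\asymp e^{-\lambda n}$. Using Proposition~\ref{prop:compare} and~\eqref{eq:qm} again, we find a constant $C$ such that, for every large integer $n$,
\[
\Big|\log\frac{\Delta(R)}{\Delta(e^{-n}R)}+\lambda n\Big|\le C\qquad\text{for all }R\ge R_0(n).
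\]
Sum this over the scales $R,e^{-n}R,e^{-2n}R,\ldots$ and bound the leftover ratio by~\eqref{eq:qm}. This gives
\[
\Big|\log\frac{\Delta(R)}{\Delta(r)}+\lambda\log\frac Rr\Big|\le\frac Cn\log\frac Rr+C_n\qquad\text{for all }1\le r\le R .
\]
Since $n$ is arbitrary, both assertions follow.
\end{proof}

\subsection{Proof overview}

Section~\ref{sec:discrete} proves Proposition~\ref{prop:compare}. The crossing event is monotone, so the estimates of~\cite{DCM22} apply to it and no new coupling is needed.

Section~\ref{sec:continuum} proves Theorem~\ref{thm:cle} and makes no reference to the lattice. Explore the CLE toward the origin until the conformal radius is $e^{-s}$. The unexplored domain then has one wired arc, of harmonic measure $\alpha_s/\pi$. The process $\alpha_s$ is a diffusion, and It\^o's formula gives
\[
\E[\cos\alpha_s]=e^{-(\frac{3\kappa}8-1)s}\cos\alpha_0 .
\]
This identity is the source of the exponent. Let $g_t(\alpha)$ be the expectation of the rotation average of $\mathcal J(e^t\Gamma)$ when the wired arc has harmonic measure $\alpha/\pi$. If conformal maps were linear, $g_t$ would evolve exactly by the semigroup of $\alpha_s$. The actual error is of order $e^{-t}$ for a single configuration, which is too large. The smoothing lets us write it as $e^{-t}$ times a vector-valued observable, up to $O(e^{-2t})$ (Lemma~\ref{lem:distortion}). A reflection argument shows that the mean of this observable is $O(e^{-\beta t})$ (Lemma~\ref{lem:reflection}). Expanding in eigenfunctions finishes the proof.

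Several ingredients are borrowed. The diffusion comes from Sheffield~\cite{She09} and Schramm, Sheffield and Wilson~\cite{SSW09}, who used it to compute conformal radii. Obtaining exponents as eigenvalues of such diffusions goes back to Lawler, Schramm and Werner~\cite{LSW02}. Miller and Werner~\cite{MW26} recently advocated this route to results first proved by Liouville quantum gravity, with the backbone exponent and annulus crossings as examples. A cosine profile for the energy density under mixed boundary conditions is known in physics~\cite{BX91}. The eigenfunction in Lemma~\ref{lem:reflection} is a variant of the gradient of Schramm's left-passage probability~\cite{Sch01}. The reduction to $\Delta(\e R,R)$ is proposed in~\cite{DCM22}, and the use of loop parity to encode boundary conditions is taken from~\cite{LWZ25}.

\subsection{Outlook}

Our argument does not recover the exact Radon-Nikodym derivative of~\cite{LWZ25}, nor their results on CLE for $\kappa\notin[4,6)$. It also uses the lower bound in~\eqref{eq:qm}, which their proof does not need. It would be interesting to determine the sign of $c_*$ directly in the continuum. The results of~\cite{LWZ25} suggest that it changes at $\kappa=6$.

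\medskip
\noindent{\bf Notations.}
The constants $c,C$ and those implicit in $\asymp$ and $O(\cdot)$ may depend on $q$ or $\kappa$. In Theorem~\ref{thm:cle} and Section~\ref{sec:continuum} they may also depend on $\delta$, $\chi$ and $\beta$. Radii of boxes are rounded to integers. A loop surrounds a point if it has nonzero winding number around it.

\section{Comparison with the FK mixing rate}\label{sec:discrete}

We collect the lattice inputs in Section~\ref{subsec:inputs}, show that $J$ passes to the scaling limit in Section~\ref{subsec:limit}, and prove Proposition~\ref{prop:compare} in Section~\ref{subsec:compare}.

\subsection{Preliminaries on FK percolation}\label{subsec:inputs}

We use the domain Markov property, monotonicity in the boundary conditions and self-duality without comment; see~\cite{Gri06}. We also use two standard consequences of the Russo-Seymour-Welsh (RSW) estimates of~\cite{DCST17}. First, with $\phi$-probability at least $1-C(r/R)^c$, the annulus $\Lambda_R\setminus\Lambda_r$ contains an open circuit around $\Lambda_r$, and the same holds for dual circuits. Second, $\Delta(r,R)\le C(r/R)^c$. Let $\mathcal E_r$ be the event that $\Lambda_{2r}\setminus\Lambda_r$ contains an open circuit around $\Lambda_r$.

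\begin{theorem}[\cite{DCM22}]\label{thm:DCM}
Fix $q\in(1,4]$.
\begin{itemize}
\item[(i)] The estimates~\eqref{eq:qm} hold.
\item[(ii)] If $R\ge2r$, the event $A$ depends on the edges in $\Lambda_r$, and the event $B$ depends on the edges outside $\Lambda_R$, then $|\phi[A\cap B]-\phi[A]\phi[B]|\le C\Delta(r,R)\,\phi[A]\phi[B]$.
\item[(iii)] If $R\ge100r$, then $\phi^1_{\Lambda_R}[\mathcal E_r]-\phi^0_{\Lambda_R}[\mathcal E_r]\ge c\Delta(r,R)$.
\end{itemize}
\end{theorem}

Part (i) is Theorem 1.6(ii) and Proposition 1.8 of~\cite{DCM22}. It implies that multiplying $r$ or $R$ by a constant changes $\Delta(r,R)$ by a bounded factor. Part (ii) is Theorem 1.6(v) there. Part (iii) combines Theorems 3.6, 4.1 and 4.9 there, as follows. The last two give an increasing coupling of $\phi^0_{\Lambda_R}$ and $\phi^1_{\Lambda_R}$, revealed from the outside, which with probability $\asymp\Delta(4r,R)$ stops at a well-separated flower domain on $\Lambda_{4r}$ with a boosting pair of boundary conditions. The first says that such a pair raises the probability of $\mathcal E_r$ by a positive constant. The other outcomes of the coupling contribute a non-negative amount, since $\mathcal E_r$ is increasing.

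Let $\Omega_R$ be the subgraph of $\mathbb Z^2$ induced by the disk $R\D$, so that $\Lambda_{R/2}\subset\Omega_R\subset\Lambda_R$. The measure $\phi^0_{\Omega_R}$ (resp.\ $\phi^1_{\Omega_R}$) is $\phi$ conditioned on all other edges of $\Lambda_{2R}$ being closed (resp.\ open). Hence (ii) shows that, for $R\ge100r$ and any function $X$ of the edges in $\Lambda_{4r}$,
\begin{equation}\label{eq:mixing}
\big|\phi^i_{\Omega_R}[X]-\phi[X]\big|\le C\Delta(r,R)\,\phi[|X|],\qquad i=0,1 .
\end{equation}

\subsection{Dual crossings and their scaling limit}\label{subsec:limit}

We declare the edges outside $\Omega_R$ closed in the free case and open in the wired case. Thicken each primal and dual cluster to its closed $\frac14$-neighborhood in the sup norm. The thickened clusters tile the plane, and their boundary components are disjoint Jordan curves. We take these as the loops; they are within one lattice step of the usual medial loops.

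\begin{lemma}\label{lem:crossing}
Let $\Gamma$ be such a loop configuration, let $U$ be a Jordan domain, and let $K\subset U$ be connected with $0\in K$. Then $J(\Gamma;K,U)=1$ if and only if some dual cluster meets both $K$ and $U^c$.
\end{lemma}

\begin{proof}
In case (a) of Definition~\ref{def:J}, take the dual cluster adjacent to the curve. In case (b), take the dual cluster just outside $\eta_k$. It contains $\eta_{k-1}$ if $k>1$ and is unbounded if $k=1$.

Conversely, let $\mathsf C$ be a dual cluster meeting $K$ and $U^c$, and suppose that (a) fails. If $\mathsf C$ is bounded, its outer boundary meets $U^c$ and therefore misses $K$. So it surrounds $K$ and equals $\eta_{k-1}$ for some $k>1$. If $\mathsf C$ is unbounded, put $k=1$. The origin is a primal vertex, so it lies in a hole of $\mathsf C$, whose boundary is the positive loop $\eta_k$. As $K$ is connected and meets both this hole and $\mathsf C$, it meets $\eta_k$.
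\end{proof}

We next pass to the limit. We use that nested $\CLE_\kappa$ in $\D$ is locally finite: only finitely many loops exceed any given positive diameter~\cite{SW12,MS17}.

\begin{lemma}\label{lem:limit}
Assume Conjecture~\ref{conj}. Let $\Gamma_R$ be the loops of $\phi^0_{\Omega_R}$ (resp.\ $\phi^1_{\Omega_R}$) scaled by $1/R$, and let $\Gamma$ have law $\PP^{\free}$ (resp.\ $\PP^{\wired}$). They can be coupled so that, for fixed $t\ge3$ and $\e\in(0,\delta]$, with probability tending to one as $R\to\infty$,
\[
J_{u-\e}(\mu_be^t\Gamma)\le J_u(\mu_be^t\Gamma_R)\le J_{u+\e}(\mu_be^t\Gamma)\qquad\text{for all }|u|\le2\delta,\ |b|\le\delta/100 .
\]
\end{lemma}

\begin{proof}
The wired loops are the free loops of the dual graph. So in both cases we can couple so that $\mathsf d(\Gamma_R,\Gamma)\to0$ in probability. This takes care of condition (a). Condition (b) only involves the loops $\eta_k$ up to the first one contained in $U$. It thus suffices to show that, for each $k$, the $k$-th loop $\eta^R_k$ of $\Gamma_R$ around the origin converges in probability to $\eta_k$. This needs an argument, because $\mathsf d$ does not see multiplicities.

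Let $\rho_j=\dist(0,\eta_j^R)$, with $\rho_j=0$ if there is no such loop. We claim that for $0<h<a$ and large $R$,
\begin{equation}\label{eq:gap}
\PP\big[\rho_{j+1}>\rho_j-h\mid\eta_1^R,\ldots,\eta_j^R\big]\le C(h/a)^c\qquad\text{on }\{\rho_j\ge a\}.
\end{equation}
Suppose that the cluster $\mathsf C$ just inside $\eta^R_j$ is primal; the dual case is the same. Let $x$ be a point of $\eta_j^R$ closest to $0$. The undetermined edges inside $\eta_j^R$ have wired boundary conditions. By monotonicity and RSW, except with probability $C(h/a)^c$, some circuit around $x$, at distance between $h$ and $a/2$ from $x$, has all its undetermined edges open. This circuit crosses $\eta_j^R$, and it crosses the segment $[0,x]$ at a point $y$ with $|y|\le\rho_j-h$. Hence $y\in\mathsf C$. The next loop, if there is one, separates $y$ from $0$, and~\eqref{eq:gap} follows.

Apply~\eqref{eq:gap} first with one value of $h$ that makes its right side at most $\frac12$. This bounds the expected number of $j$ with $\rho_j\ge a$, uniformly in large $R$. A union bound then shows that, except with probability $C_ah^c$, we have $\rho_{j+1}\le\rho_j-h$ whenever $\rho_j\ge a$.

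Work on this event, with $a$ so small that $\dist(0,\eta_k)>2a$, and let $\mathsf d(\Gamma_R,\Gamma)$ be small compared with $h$, $a$ and the mutual distances of $\eta_1,\ldots,\eta_k$. Close loops have the same winding number around $0$ and nearly the same distance to $0$. So $\eta_1,\ldots,\eta_k$ are close to distinct loops $\eta^R_{j_1},\ldots,\eta^R_{j_k}$, and the gaps force $j_1<\cdots<j_k$. Any $\eta_j^R$ with $j<j_k$ is close to a loop of $\Gamma$ that surrounds $0$ and is farther from $0$ than $\eta_k$. That loop is some $\eta_i$ with $i<k$, and the gaps force $j=j_i$. Hence $j_k=k$. Letting $R\to\infty$, then $h\to0$, then $a\to0$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}\label{subsec:compare}

For a lattice configuration with loops $\Gamma$, let
\[
X_r=\mathcal J(\Gamma/r),\qquad Y_r=J_{2\delta}(\Gamma/r)-J_{-2\delta}(\Gamma/r).
\]
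By Lemma~\ref{lem:crossing}, these are functions of the edges in $\Lambda_{4r}$, so they also make sense under $\phi$. For large $r$, both $X_r$ and $\mathbf 1_{\mathcal E_r^c}$ lie between $J_{-2\delta}(\Gamma/r)$ and $J_{2\delta}(\Gamma/r)$. For $X_r$ this follows from~\eqref{eq:sandwich}, and for $\mathcal E_r^c$ from planar duality. Thus
\begin{equation}\label{eq:XY}
|X_r-\mathbf 1_{\mathcal E_r^c}|\le Y_r .
\end{equation}

We first check that
\begin{equation}\label{eq:Y}
\lim_{\delta\to0}\limsup_{r\to\infty}\phi[Y_r]=0 .
\end{equation}
Choose $t_*$ so large that the factor $C\Delta(r,e^{t_*}r)$ in~\eqref{eq:mixing} is at most $\frac12$. Since CLE has countably many loops, we may also require that almost surely no loop of $e^{t_*}\Gamma$ has minimal sup norm $1$ or maximal sup norm $2$; this excludes only countably many values of $t_*$. By local finiteness, $u\mapsto J_u(e^{t_*}\Gamma)$ is then almost surely continuous at $0$. By~\eqref{eq:mixing} and Lemma~\ref{lem:limit},
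\[
\limsup_{r\to\infty}\phi[Y_r]\le2\,\E^{\free}\big[J_{3\delta}(e^{t_*}\Gamma)-J_{-3\delta}(e^{t_*}\Gamma)\big],
\]
and the right side tends to $0$ with $\delta$. This proves~\eqref{eq:Y}.

Now let $R\ge100r$ and put $I(r,R)=\phi^0_{\Omega_R}[X_r]-\phi^1_{\Omega_R}[X_r]$. By~\eqref{eq:mixing}, we have $I(r,R)\le C\Delta(r,R)$. In the other direction, \eqref{eq:mixing} and~\eqref{eq:XY} give, for large $r$,
\[
I(r,R)\ge\phi^1_{\Omega_R}[\mathcal E_r]-\phi^0_{\Omega_R}[\mathcal E_r]-C\Delta(r,R)\phi[Y_r]\ge\big(c-C\phi[Y_r]\big)\Delta(r,R).
\]
The last step uses $\Omega_R\subset\Lambda_R$, monotonicity and Theorem~\ref{thm:DCM}(iii). The constants do not depend on $\delta$. By~\eqref{eq:Y}, we can therefore fix $\delta$ so that $I(r,R)\asymp\Delta(r,R)$ for all large $r$ and all $R\ge100r$.

Finally, integrating Lemma~\ref{lem:limit} over $u$ and $b$ shows that $I(e^{-t}R,R)\to\mathsf M(t)$ as $R\to\infty$. The limit is positive by~\eqref{eq:qm}, so $\mathsf M(t)\asymp I(e^{-t}R,R)\asymp\Delta(e^{-t}R,R)$ for all $R\ge R_0(t)$. \qed

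\section{Derivation of the CLE exponent}\label{sec:continuum}

Throughout this section, $\kappa\in[4,8)$, $\lambda=\frac{3\kappa}8-1$ and $\beta\in(0,1)$ are fixed. We recall the exploration of CLE in Section~\ref{subsec:exploration}, estimate the distortion in Sections~\ref{subsec:distortion} and~\ref{subsec:reflection}, and prove Theorem~\ref{thm:cle} in Section~\ref{subsec:spectral}.

\subsection{Preliminaries on the radial exploration}\label{subsec:exploration}

For $\alpha\in(0,\pi)$ and $\vartheta\in\mathbb R$, let $\PP_{\alpha,\vartheta}$ be the law of CLE in $\D$ with the \emph{wired arc} $\{e^{iv}:|v-\vartheta|\le\alpha\}$. It is defined as follows. Draw a chordal $\SLE_\kappa$ from $e^{i(\vartheta+\alpha)}$ to $e^{i(\vartheta-\alpha)}$, and fill its complementary components with independent nested $\CLE_\kappa$'s. Mark the loops around the origin as in $\PP^{\wired}$ if the origin is on the same side of the curve as the wired arc, and as in $\PP^{\free}$ otherwise. The chordal curve is part of the configuration. We also set $\PP_{0,\vartheta}=\PP^{\free}$ and $\PP_{\pi,\vartheta}=\PP^{\wired}$.

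A rotation by $v$ maps $\PP_{\alpha,\vartheta}$ to $\PP_{\alpha,\vartheta+v}$. Complex conjugation preserves $\PP_{\alpha,0}$, because $\SLE_\kappa$ is reversible~\cite{Zha08,MS16b} and $\CLE_\kappa$ is invariant under reflections. We use the Markov property of CLE in the following standard form.

\begin{theorem}[Radial exploration]\label{thm:exploration}
A sample $\Gamma$ of $\PP_{\alpha,\vartheta}$ can be coupled with a filtration $(\mathcal F_s)$, an adapted process $(\alpha_s,\vartheta_s)$ started from $(\alpha,\vartheta)$, and adapted conformal maps $f_s:\D\to D_s\subset\D$ with $f_s(0)=0$ and $f_s'(0)=e^{-s}$, so that the following holds. Let $\zeta$ be the first time that $\alpha_s\in\{0,\pi\}$.
\begin{itemize}
\item[(i)] The process $\alpha_s$ is the diffusion on $[0,\pi]$ that is instantaneously reflected at the endpoints and elsewhere satisfies
\begin{equation}\label{eq:alpha}
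\dd\alpha_s=\tfrac{\sqrt\kappa}2\dd B_s+\tfrac{\kappa-4}4\cot\alpha_s\dd s,
\end{equation}
where $B$ is a standard Brownian motion. Before time $\zeta$, we have $\dd\vartheta_s=\dd\alpha_s-\cot\alpha_s\dd s$.
\item[(ii)] Let $\sigma$ be a deterministic time, or a bounded stopping time with $\sigma\le\zeta$. The part of $\Gamma$ that is unexplored in $D_\sigma$ equals $f_\sigma\widetilde\Gamma$, where the conditional law of $\widetilde\Gamma$ given $\mathcal F_\sigma$ is $\PP_{\alpha_\sigma,\vartheta_\sigma}$. It consists of whole loops and at most one final piece of a curve of $\Gamma$, and the rest of $\Gamma$ avoids $D_\sigma$.
\end{itemize}
\end{theorem}

Up to time $\zeta$, the exploration follows the chordal curve, parametrized by conformal radius. By~\cite{SW05}, this is a radial $\SLE_\kappa(\kappa-6)$ with driving function $\vartheta_s+\alpha_s$ and force point $\vartheta_s-\alpha_s$, which gives the equations in (i). At time $\zeta$ the remaining domain carries a nested CLE. One continues along the branch of Sheffield's exploration tree that targets the origin~\cite{She09}. This branch closes the first loop around the origin when $\alpha_s$ reaches the opposite endpoint, and one then restarts with wired and free exchanged. Equation~\eqref{eq:alpha} is the diffusion of~\cite[Section 2.1]{SSW09} with $\theta=2\alpha$. For (ii), see~\cite{She09,MS16a,MS16b} and the account in~\cite[Section 2.1]{MW18} when $\kappa>4$, and~\cite{She09,SW12,WW13} when $\kappa=4$.

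If $\overline U\subset D_\sigma$, then every curve that is removed or shortened in passing from $\Gamma$ to $f_\sigma\widetilde\Gamma$ meets $U^c$, and so does the final piece. It follows from Definition~\ref{def:J} that
\begin{equation}\label{eq:local}
J(\Gamma;K,U)=J(f_\sigma\widetilde\Gamma;K,U).
\end{equation}

\subsection{Conformal distortion}\label{subsec:distortion}

With $\partial=\partial/\partial b$ the complex derivative, define
\[
\psi_\Gamma(b)=\frac1{2\pi\delta}\int_0^{2\pi}\!\!\int_0^\delta J_u(e^{iv}\mu_b\Gamma)\dd u\dd v,\qquad
S(\Gamma)=\int\psi_\Gamma\,\chi\dd^2b,\qquad
V(\Gamma)=-2\int\psi_\Gamma\,\partial\chi\dd^2b .
\]
Both $S$ and $V$ are bounded. The identity $\mu_b(e^{iv}z)=e^{iv}\mu_{e^{iv}b}(z)$ gives $\psi_{e^{iv}\Gamma}(b)=\psi_\Gamma(e^{iv}b)$, and the symmetry of the squares gives $\psi_{\overline\Gamma}(b)=\psi_\Gamma(\bar b)$. As $\chi$ is radial, $S(\Gamma)$ is the average of $\mathcal J$ over the rotations of $\Gamma$, and
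\[
V(e^{iv}\Gamma)=e^{iv}V(\Gamma),\qquad V(\overline\Gamma)=\overline{V(\Gamma)} .
\]
The symmetries of $\PP_{\alpha,\vartheta}$ therefore allow us to write
\begin{equation}\label{eq:gh}
\E_{\alpha,\vartheta}[S(e^t\Gamma)]=g_t(\alpha),\qquad\E_{\alpha,\vartheta}[V(e^t\Gamma)]=e^{i\vartheta}h_t(\alpha),
\end{equation}
where $g_t$ and $h_t$ are \emph{real}. Since $\PP^{\free}$ and $\PP^{\wired}$ are rotation invariant,
\[
h_t(0)=h_t(\pi)=0\qquad\text{and}\qquad\mathsf M(t)=g_t(0)-g_t(\pi).
\]

\begin{lemma}\label{lem:distortion}
There is an integer $t_0$ with the following property. Let $f$ be univalent on $\D$ with $f(z)=e^{-s}(z+az^2+\cdots)$. For all $t\ge t_0$ and every configuration $\Gamma$ in $\D$,
\begin{align}
S(e^{t+s}f\Gamma)&=S(e^t\Gamma)+e^{-t}\Re\big(aV(e^t\Gamma)\big)+O(e^{-2t}),\label{eq:S}\\
V(e^{t+s}f\Gamma)&=V(e^t\Gamma)+O(e^{-t}).\label{eq:V}
\end{align}
Here $|a|\le2$, and the constants do not depend on $f$, $s$ or $\Gamma$.
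\end{lemma}

\begin{proof}
Put $\Gamma'=e^t\Gamma$, $F(z)=e^{t+s}f(e^{-t}z)$ and $w=ae^{-t}$, so that $e^{t+s}f\Gamma=F\Gamma'$. By the Bieberbach and Koebe theorems, $|a|\le2$ and
\[
F(z)=z+wz^2+O(e^{-2t})=\mu_w(z)+O(e^{-2t})\qquad\text{on }\BB .
\]
Hence $\mu_b\circ F=\mu_{b+w}+O(e^{-2t})$ on $\BB$ for $b$ in the support of $\chi$. Apply~\eqref{eq:sandwich} in both directions. Shifting $u$ by $\e$ changes $\int_0^\delta J_u\dd u$ by at most $\e$, so
\[
\psi_{F\Gamma'}(b)=\psi_{\Gamma'}(b+w)+O(e^{-2t}).
\]
Integrate this against $\chi$ and against $\partial\chi$, and change variables from $b$ to $b-w$. The claims follow from $\chi(b-w)=\chi(b)-2\Re(w\,\partial\chi(b))+O(|w|^2)$ and $\partial\chi(b-w)=\partial\chi(b)+O(|w|)$.
\end{proof}

We take $t_0\ge3$. By Koebe's theorem, $e^{-t-s}\BB\subset D_s$ for $t\ge t_0$, so~\eqref{eq:local} applies to $S(e^{t+s}\Gamma)$ and $V(e^{t+s}\Gamma)$ at time $s$.

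\subsection{A reflection argument}\label{subsec:reflection}

\begin{lemma}\label{lem:reflection}
For $t\ge t_0$, we have $\sup_\alpha|h_t(\alpha)|\le Ce^{-\beta t}$.
\end{lemma}

\begin{proof}
Start the exploration from $(\alpha,0)$ with $\alpha\in(0,\pi)$. Let $\tau$ be the first time that $\alpha_s\in\{0,\pi\}$ or $|\vartheta_s|=\pi/2$. At this time the boundary conditions are symmetric about the imaginary axis, so $\Re V$ has mean zero. More precisely, put $\sigma=\tau\wedge(t-t_0)$. Combining Theorem~\ref{thm:exploration}(ii) with~\eqref{eq:local}, \eqref{eq:gh} and~\eqref{eq:V}, and taking real parts, we get
\[
h_t(\alpha)=\E\big[\cos\vartheta_\sigma\;h_{t-\sigma}(\alpha_\sigma)\big]+O\big(\E[e^{\sigma-t}]\big).
\]
The first integrand vanishes if $\sigma=\tau$. Otherwise $e^{\sigma-t}=e^{-t_0}$, and this bounded integrand is $O(e^{\sigma-t})$. Therefore
\[
|h_t(\alpha)|\le C\,\E[e^{\sigma-t}]\le Ce^{-\beta t}\,\E[e^{\beta\tau}].
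\]

It remains to bound $\E[e^{\beta\tau}]$ uniformly in $\alpha$. Before time $\tau$, the generator of $(\alpha_s,\vartheta_s)$ is
\[
\mathcal L=\tfrac\kappa8(\partial_\alpha+\partial_\vartheta)^2+\cot\alpha\,\big(\tfrac{\kappa-4}4\partial_\alpha+\tfrac{\kappa-8}4\partial_\vartheta\big).
\]
Let $p=\frac8\kappa-1\in(0,1]$. For real $\nu$, differentiation gives
\[
\frac{\mathcal L(e^{i\nu\vartheta}\sin^p\alpha)}{e^{i\nu\vartheta}\sin^p\alpha}
=p\Big(\frac{\kappa(p-1)}8+\frac{\kappa-4}4\Big)\cot^2\alpha+i\nu\,\frac{\kappa p+\kappa-8}4\cot\alpha-\frac\kappa8(p+\nu^2).
\]
The first two coefficients vanish. The last term is $-m$, where $m=1-\frac\kappa8(1-\nu^2)$. Fix $\nu\in(0,1)$ so that $m>\beta$, and for a constant $N$ let
\[
\Psi(\alpha,\vartheta)=N\cos(\nu\vartheta)\sin^p\alpha+\cos^2\alpha .
\]
Since $\mathcal L\cos^2\alpha=\frac\kappa4\sin^2\alpha-2\lambda\cos^2\alpha$, we have
\[
(\mathcal L+\beta)\Psi=-N(m-\beta)\cos(\nu\vartheta)\sin^p\alpha+\tfrac\kappa4\sin^2\alpha-(2\lambda-\beta)\cos^2\alpha .
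\]
For $|\vartheta|\le\pi/2$ we have $\cos(\nu\vartheta)\ge\cos(\nu\pi/2)>0$. Also $\sin^p\alpha\ge\sin^2\alpha$ and $2\lambda\ge1>\beta$. So for $N$ large enough, $(\mathcal L+\beta)\Psi\le0$ and $1\le\Psi\le N+1$ on this region. Thus $e^{\beta s}\Psi(\alpha_s,\vartheta_s)$ is a positive local supermartingale before time $\tau$, and Fatou's lemma gives $\E[e^{\beta\tau}]\le N+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cle}}\label{subsec:spectral}

We may assume that $1+\beta>\lambda$, since $\lambda<2$. Let $(P_s)$ be the semigroup of $\alpha_s$, and let $\|\cdot\|$ be the supremum norm. Run the exploration for one unit of time. By Theorem~\ref{thm:exploration}(ii), \eqref{eq:local}, \eqref{eq:gh} and~\eqref{eq:S}, for $t\ge t_0$,
\[
g_{t+1}(\alpha)=P_1g_t(\alpha)+e^{-t}\,\E\big[\Re(ae^{i\vartheta_1})\,h_t(\alpha_1)\big]+O(e^{-2t}),
\]
where $a$ is the $\mathcal F_1$-measurable coefficient in $f_1(z)=e^{-1}(z+az^2+\cdots)$. Lemma~\ref{lem:reflection} then gives
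\begin{equation}\label{eq:recursion}
g_{t+1}=P_1g_t+\epsilon_t,\qquad\|\epsilon_t\|\le Ce^{-(1+\beta)t}.
\end{equation}

Next we diagonalize $P_s$. By~\eqref{eq:alpha}, the process $x_s=\cos\alpha_s$ satisfies
\[
\dd x_s=-\lambda x_s\dd s-\tfrac{\sqrt\kappa}2\sqrt{1-x_s^2}\dd B_s
\]
at all times. (For $\kappa=4$ the reflection adds a local time term to~\eqref{eq:alpha}, but it is multiplied by $\sin\alpha_s=0$.) The generator $\frac\kappa8(1-x^2)\partial_x^2-\lambda x\partial_x$ is a multiple of the Gegenbauer operator. Its eigenfunctions are the orthonormal polynomials $Q_k$ for the weight $(1-x^2)^{1/2-4/\kappa}$ on $[-1,1]$, with eigenvalues $-\lambda_k$, where
\[
\lambda_k=k\lambda+\tfrac\kappa8k(k-1).
\]
Each $Q_k$ has the parity of $k$, and $\|Q_k\|$ grows at most polynomially in $k$~\cite[Chapters 4 and 7]{Sze75}. For $s>0$ and bounded measurable $\varphi$, viewed as a function of $x$, we thus have
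\[
P_s\varphi(x)=\sum_{k\ge0}e^{-\lambda_ks}\langle\varphi,Q_k\rangle Q_k(x)\qquad\text{for every }x\in[-1,1].
\]
Indeed, both sides are integrals of $\varphi$ against finite signed measures, and they agree on polynomials by It\^o's formula.

Subtract the values at $x=1$ and $x=-1$, that is, at $\alpha=0$ and $\alpha=\pi$. The even terms cancel, while $\lambda_1=\lambda$ and $\lambda_3>2$. So there is a bounded linear functional $\ell$ such that, in the variable $\alpha$ and for all integers $j\ge0$,
\begin{equation}\label{eq:spectral}
P_j\varphi(0)-P_j\varphi(\pi)=e^{-\lambda j}\ell(\varphi)+O\big(e^{-2j}\|\varphi\|\big).
\end{equation}

Iterating~\eqref{eq:recursion} gives $g_n=P_{n-t_0}g_{t_0}+\sum_{j=t_0}^{n-1}P_{n-1-j}\epsilon_j$. By~\eqref{eq:spectral},
\[
\mathsf M(n)=e^{-\lambda n}\Big(e^{\lambda t_0}\ell(g_{t_0})+\sum_{j=t_0}^{n-1}e^{\lambda(j+1)}\ell(\epsilon_j)\Big)+O\Big(e^{-2n}+\sum_{j=t_0}^{n-1}e^{-2(n-j)}e^{-(1+\beta)j}\Big).
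\]
Since $\lambda<1+\beta$, the first bracket converges to a limit $c_*$, with error $O(e^{(\lambda-1-\beta)n})$. This limit does not involve $\beta$. Since $1+\beta<2$, the last term is $O(e^{-(1+\beta)n})$. This proves Theorem~\ref{thm:cle}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
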